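\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\usepackage[left=2.8cm,right=2.8cm,top=2.9cm,bottom=2.9cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}

\title[Antisymmetry of fractional Neumann eigenfunctions]{A short proof of the antisymmetry of the first nontrivial fractional Neumann eigenfunctions in the ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the first nontrivial eigenspace of $(-\Delta)^s$ with nonlocal Neumann conditions in a ball of $\R^N$ has dimension $N$, and that each of its nonzero elements is antisymmetric and has exactly two nodal domains. Bobkov and Parini obtained this for $s$ close to $1$ by passing to the local limit. Our proof is a direct comparison with one eigenvalue of the classical Laplacian, and it works for every $s\in(0,1)$.
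\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix $s\in(0,1)$, $N\geq2$, and an open ball $B\subset\R^N$ centered at the origin, and write $B^c:=\R^N\setminus\overline B$. This note concerns the problem
\begin{equation}\label{eq:problem}
\left\{\begin{array}{rcll}
(-\Delta)^s u&=&\mu\,u&\text{in }B,\\
\mathcal N_s u&=&0&\text{in }B^c.
\end{array}\right.
\end{equation}
In terms of the kernel $K(z):=c_{N,s}|z|^{-N-2s}$, the two operators are
\begin{align}
(-\Delta)^s u(x)&:=\lim_{\varepsilon\to0^+}\int_{|x-y|>\varepsilon}(u(x)-u(y))K(x-y)\,dy,\label{eq:pv}\\
\mathcal N_s u(x)&:=\int_B(u(x)-u(y))K(x-y)\,dy,\notag
\end{align}
and the constant $c_{N,s}>0$ is determined, as in \cite[Section~3]{DPV}, by
\begin{equation}\label{eq:normalization}
\int_{\R^N}(1-\cos(\xi\cdot z))K(z)\,dz=|\xi|^{2s},\qquad \xi\in\R^N.
\end{equation}
The exterior condition in \eqref{eq:problem} is due to Dipierro, Ros-Oton and Valdinoci \cite{DRV}, who proved that the eigenvalues form a sequence $0=\mu_0^{(s)}<\mu_1^{(s)}\leq\mu_2^{(s)}\leq\dots$ tending to infinity. Bobkov and Parini \cite{BP} raised the following question.
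\begin{enumerate}
\item[$(\mathcal Q)$] Must every eigenfunction for $\mu_1^{(s)}$ be odd under the reflection in some hyperplane through the origin?
\end{enumerate}

They showed in \cite[Theorem~1.1]{BP} that either all these eigenfunctions are radial, or the eigenspace is spanned by $k\geq0$ radial eigenfunctions and $N$ antisymmetric ones with two nodal domains. In \cite[Theorem~1.2]{BP} they excluded radial eigenfunctions for $s$ close to $1$, and they left the other values of $s$ as an open problem. The first result rests on polarization and foliated Schwarz symmetry. The second rests on the convergence of eigenvalues and eigenfunctions as $s\to1^-$, which is obtained by $\Gamma$-convergence.

For the second eigenfunctions of the fractional \emph{Dirichlet} problem, the analogous question was settled in \cite{FFTW} and \cite{BBDG}. Kwa\'snicki and Wszo{\l}a \cite{KW} recently found a short proof of that result. Let $\Lambda$ be the first positive radial eigenvalue of the classical Neumann Laplacian in $B$. They observe that $\Lambda^s$ separates the first antisymmetric Dirichlet eigenvalue of $(-\Delta)^s$ from the second radial one, by an upper bound of DeBlassie \cite{DeB} and Chen and Song \cite{CS} and a lower bound of Nazarov \cite{Naz}. That lower bound concerns functions vanishing in $B^c$. It does not apply to \eqref{eq:problem}, where the exterior values are free and serve to lower the energy.

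\medskip
We show that $\Lambda^s$ is nevertheless a separating value for \eqref{eq:problem}, and thereby answer $(\mathcal Q)$ for all $s$.

\begin{thm}\label{thm:main}
Let $s\in(0,1)$. The eigenspace of \eqref{eq:problem} for $\mu_1^{(s)}$ has a basis $v_1,\dots,v_N$ such that $v_i$ is antisymmetric with respect to $\{x_i=0\}$. Every nonzero element of this eigenspace is antisymmetric with respect to a hyperplane through the origin, and has exactly two nodal domains in $B$, namely the two half-balls cut out by that hyperplane.
\end{thm}

This contains both results of \cite{BP} quoted above: the second alternative of the dichotomy always holds, with $k=0$. We neither use nor reprove the spectral stability theorem of \cite{BP}.

The choice of $\Lambda^s$, and the idea of making the comparison through the resolvents $(1-t\Delta)^{-1}$, are taken from \cite{KW}. What we add is a way to handle the exterior values. After a suitable constant is subtracted from a radial function in $B$, the resolvent of its zero extension vanishes in $B^c$. Zero is then the best exterior value for the corresponding part of the energy, and the subtraction costs nothing, since the Neumann energy ignores constants. Once radial eigenfunctions are excluded, the map $u\mapsto\int_B x\,u\,dx$ identifies the eigenspace with $\R^N$. No limit in $s$ and no foliated Schwarz symmetry are needed.

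\medskip
Section~\ref{sec:prelim} recalls the variational setting and interior regularity. Section~\ref{sec:estimates} contains the comparison with $\Lambda^s$, and Section~\ref{sec:symmetry} completes the proof of Theorem~\ref{thm:main}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Functional setting}

Put $Q:=\R^{2N}\setminus(B^c)^2$ and
\[
\E(u,v):=\frac12\iint_Q(u(x)-u(y))(v(x)-v(y))K(x-y)\,dx\,dy,\qquad \E(u):=\E(u,u).
\]
The energy space $H^s_{B,0}$ of \cite{DRV} consists of the measurable functions $u:\R^N\to\R$ for which $\int_Bu^2\,dx$ and $\E(u)$ are finite. If $w\in H^1(\R^N)$ vanishes in $B^c$, then $Q$ can be replaced by $\R^{2N}$, and Plancherel's theorem and \eqref{eq:normalization} give
\begin{equation}\label{eq:fourier}
\E(w)=\int_{\R^N}|\xi|^{2s}|\widehat w(\xi)|^2\,d\xi,
\end{equation}
where $\widehat w$ is the unitary Fourier transform of $w$.

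\subsection{Neumann eigenvalue problems}

By \cite[Theorem~3.11]{DRV} and the Rayleigh principle,
\begin{equation}\label{eq:mu1}
\mu_1^{(s)}=\min\left\{\E(u)\,\middle|\,u\in H^s_{B,0},\ \int_Bu^2\,dx=1,\ \int_Bu\,dx=0\right\}>0.
\end{equation}
The corresponding eigenspace $E\neq\{0\}$ is the space of all $u\in H^s_{B,0}$ such that
\begin{equation}\label{eq:weak}
\E(u,\varphi)=\mu_1^{(s)}\int_Bu\varphi\,dx\qquad\text{for all }\varphi\in H^s_{B,0}.
\end{equation}
It is invariant under the orthogonal group $O(N)$. Each $u\in E$ has zero mean in $B$ and satisfies $\E(u)=\mu_1^{(s)}\int_Bu^2\,dx$. In particular, if $u\in E$ vanishes in $B$, then $\E(u)=0$, and so $u$ vanishes a.e.\ in $\R^N$.

From the local theory we need only the number
\begin{equation}\label{eq:Lambda}
\Lambda:=\min\left\{\int_B|\nabla\phi|^2\,dx\,\middle|\,\phi\in H^1(B)\text{ radial},\ \int_B\phi^2\,dx=1,\ \int_B\phi\,dx=0\right\}>0
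\end{equation}
and the classical fact that a minimizer $\phi$ is smooth in $\overline B$, with $-\Delta\phi=\Lambda\phi$ in $B$ and $\partial_\nu\phi=0$ on $\partial B$.

The next lemma is standard interior regularity, which we need in order to speak of nodal domains. We recall its proof.

\begin{lem}\label{lem:regularity}
Every $u\in E$ is smooth in $B$ and satisfies $(-\Delta)^su=\mu_1^{(s)}u$ at each point of $B$, in the sense of \eqref{eq:pv}.
\end{lem}

\begin{proof}
Write $\mu=\mu_1^{(s)}$. Since $\E(u)$ is finite, so is $\int_{\R^N}(u(x)-u(y))^2K(x-y)\,dy$ for some $x\in B$. Hence $u(y)(1+|y|)^{-N-2s}$ is integrable, and \eqref{eq:weak} gives $\int_{\R^N}u\,(-\Delta)^s\varphi\,dx=\mu\int_Bu\varphi\,dx$ for $\varphi\in C_c^\infty(B)$. Take an open set $U\Subset B$ and $\eta\in C_c^\infty(B)$ equal to $1$ near $\overline U$. Then the tempered distribution $h:=((-\Delta)^s-\mu)(\eta u)$ satisfies
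\begin{equation}\label{eq:localized}
h=K*((1-\eta)u)\qquad\text{in }U,
\end{equation}
and is therefore smooth in $U$. Choose $\theta\in C_c^\infty(\R^N)$ equal to $1$ near $\{|\xi|^{2s}\leq\mu\}$, and set $q(\xi):=(1-\theta(\xi))/(|\xi|^{2s}-\mu)$. In Fourier multiplier notation,
\[
\eta u=\theta(D)(\eta u)+q(D)h.
\]
The first term is smooth. The function $q$ is smooth, with $|\partial^\alpha q(\xi)|\leq C_\alpha(1+|\xi|)^{-2s-|\alpha|}$ for all $\alpha$. Such a multiplier is pseudolocal: $q(D)h$ is smooth in any open set where $h$ is, see \cite[Section~18.1]{Hor}. As $U$ is arbitrary, $u\in C^\infty(B)$. Now $\eta u\in C_c^\infty(B)$, so \eqref{eq:localized} holds pointwise, and this is the required equation in $U$.
\end{proof}

\section{Spectral estimates for all $s\in(0,1)$}\label{sec:estimates}

Radial eigenfunctions are ruled out by the following pair of inequalities.

\begin{thm}\label{thm:gap}
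Let $\Lambda$ be given by \eqref{eq:Lambda}. Then:
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{upper} $\mu_1^{(s)}<\Lambda^s$;
\item\label{lower} $\E(u)\geq\Lambda^s\int_Bu^2\,dx$ for every $u\in H^s_{B,0}$ which is radial in $B$ and has $\int_Bu\,dx=0$.
\end{enumerate}
Consequently, the only element of $E$ which is radial in $B$ is $0$.
\end{thm}

For $t>0$, let
\[
G_t(z):=\int_0^\infty e^{-\tau}(4\pi t\tau)^{-N/2}e^{-|z|^2/(4t\tau)}\,d\tau
\]
be the kernel of $(1-t\Delta)^{-1}$. It is positive and radial, and $\int_{\R^N}G_t(z)\cos(\xi\cdot z)\,dz=(1+t|\xi|^2)^{-1}$. Thus $G_t$ has integral $1$, and for $f\in L^2(\R^N)$ the function $v=G_t*f$ belongs to $H^2(\R^N)$ and solves $v-t\Delta v=f$. With $dm(t):=\frac{\sin(\pi s)}{\pi}\,t^{-1-s}\,dt$, we have the classical formulas
\begin{equation}\label{eq:subordination}
\int_0^\infty\frac{t\lambda}{1+t\lambda}\,dm(t)=\lambda^s\quad(\lambda\geq0),
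\qquad
\int_0^\infty G_t(z)\,dm(t)=K(z)\quad(z\neq0).
\end{equation}
The first is Euler's beta integral. The integral in the second is a multiple of $|z|^{-N-2s}$ by scaling. By Tonelli's theorem and the first formula with $\lambda=|\xi|^2$, it obeys the normalization \eqref{eq:normalization}, so it equals $K$.

We need one auxiliary result, which is a version of Newton's shell theorem for $G_t$.

\begin{lem}\label{lem:shell}
Let $u\in L^2(B)$ be radial and let $t>0$. There is $a\in\R$ such that $G_t*((u-a)\chi_B)=0$ in $B^c$.
\end{lem}

\begin{proof}
The functions $G_t*(u\chi_B)$ and $G_t*\chi_B$ are radial and belong to $H^2(\R^N)$, so their traces on $\partial B$ are constants. The second function is continuous and positive. We can therefore choose $a$ so that $v:=G_t*((u-a)\chi_B)$ has zero trace on $\partial B$. Then $v\in H_0^1(B^c)$ and $v-t\Delta v=0$ in $B^c$. Testing with $v$ gives $\int_{B^c}(v^2+t|\nabla v|^2)\,dx=0$.
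\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
\ref{upper} Let $\phi$ be a minimizer in \eqref{eq:Lambda}. It is radial and $\partial_\nu\phi=0$, so its whole gradient vanishes on $\partial B$. Hence $w:=(\partial_1\phi)\chi_B$ belongs to $H^1(\R^N)$. This function is nonzero, odd in $x_1$, and solves $-\Delta w=\Lambda w$ in $B$. Normalize it in $L^2$, so that $\int_{\R^N}|\nabla w|^2\,dx=\Lambda$. By \eqref{eq:mu1}, \eqref{eq:fourier} and Jensen's inequality,
\[
\mu_1^{(s)}\leq\int_{\R^N}|\xi|^{2s}|\widehat w|^2\,d\xi<\left(\int_{\R^N}|\xi|^2|\widehat w|^2\,d\xi\right)^s=\Lambda^s.
\]
The inequality is strict because the probability measure $|\widehat w|^2\,d\xi$ is not concentrated on a sphere.

\smallskip
\ref{lower} Let $\E_t$ be defined as $\E$, with $G_t$ in place of $K$. By \eqref{eq:subordination} and Tonelli's theorem, it suffices to prove that
\begin{equation}\label{eq:goal}
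\E_t(u)\geq\frac{t\Lambda}{1+t\Lambda}\int_Bu^2\,dx\qquad\text{for every }t>0,
\end{equation}
and then to integrate with respect to $m$.

Fix $t$, take $a$ from Lemma~\ref{lem:shell}, and set $f:=(u-a)\chi_B$ and $v:=G_t*f$. For $x\in B$ and $y\in B^c$ we have $u(x)-u(y)=f(x)-(u(y)-a)$. Expanding the square, we get, for a.e.\ $y\in B^c$,
\[
\int_B(u(x)-u(y))^2G_t(x-y)\,dx\geq\int_Bf(x)^2G_t(x-y)\,dx-2(u(y)-a)\,v(y),
\]
and here $v(y)=0$. For $x,y\in B$ we have $u(x)-u(y)=f(x)-f(y)$. Hence $\E_t(u)\geq\E_t(f)$. Since $f$ vanishes in $B^c$, $G_t$ has integral $1$, and $f-v=-t\Delta v$,
\begin{align*}
\E_t(f)&=\frac12\iint_{\R^{2N}}(f(x)-f(y))^2G_t(x-y)\,dx\,dy\\
&=\int_{\R^N}f(f-v)\,dx=\int_{\R^N}\left((f-v)^2+t|\nabla v|^2\right)dx.
\end{align*}
Let $\bar v$ be the mean of $v$ in $B$. Applying \eqref{eq:Lambda} to the radial function $v-\bar v$, we obtain
\[
\E_t(u)\geq\int_B\left((f-v)^2+t\Lambda(v-\bar v)^2\right)dx\geq\frac{t\Lambda}{1+t\Lambda}\int_B(f-\bar v)^2\,dx.
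\]
The last step is the Cauchy--Schwarz inequality $(\alpha+\beta)^2\leq(1+\tau^{-1})(\alpha^2+\tau\beta^2)$ with $\tau=t\Lambda$. Finally, $f-\bar v$ differs from $u$ by a constant in $B$, and $u$ has zero mean, so $\int_B(f-\bar v)^2\,dx\geq\int_Bu^2\,dx$. This proves \eqref{eq:goal}.

\smallskip
If $u\in E$ is radial in $B$, then \ref{lower} gives $(\mu_1^{(s)}-\Lambda^s)\int_Bu^2\,dx\geq0$, and \ref{upper} forces $u=0$.
\end{proof}

\section{Symmetry results}\label{sec:symmetry}

For $e\in\mathbb S^{N-1}$, let $\sigma_e(x):=x-2(x\cdot e)e$ and $\Sigma_e:=\{x\in\R^N\mid x\cdot e>0\}$. Before proving Theorem~\ref{thm:main}, we show that antisymmetric eigenfunctions do not vanish in a half-ball. The argument is a familiar one. Its first half is the special case of polarization in which the function is odd (cf.\ \cite[Proposition~4.3]{BP}), and its second half is the pointwise form of the antisymmetric maximum principle (cf.\ \cite{JW}).

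\begin{prop}\label{prop:sign}
Let $e\in\mathbb S^{N-1}$, and let $u\in E\setminus\{0\}$ satisfy $u\circ\sigma_e=-u$. Then either $u>0$ everywhere in $B\cap\Sigma_e$, or $u<0$ everywhere in $B\cap\Sigma_e$.
\end{prop}

\begin{proof}
Write $\sigma=\sigma_e$ and $\Sigma=\Sigma_e$. For distinct $x,y\in\Sigma$ we have $|x-y|<|x-\sigma y|$, and so
\[
J(x,y):=K(x-y)-K(x-\sigma y)>0.
\]
Since $u$ is odd and $Q$ is invariant under $\sigma$ in each variable,
\[
\E(u)=\iint_{Q\cap\Sigma^2}\left[(u(x)-u(y))^2K(x-y)+(u(x)+u(y))^2K(x-\sigma y)\right]dx\,dy.
\]
The same formula holds for the odd function $u^*(x):=|u(x)|\operatorname{sign}(x\cdot e)$. Comparing the integrands, we find
\[
\E(u)=\E(u^*)+2\iint_{Q\cap\Sigma^2}\bigl(|u(x)u(y)|-u(x)u(y)\bigr)J(x,y)\,dx\,dy.
\]
In particular, $u^*\in H^s_{B,0}$. As $u^*$ has zero mean in $B$ and the same $L^2(B)$-norm as $u$, \eqref{eq:mu1} gives $\E(u^*)\geq\E(u)$. Therefore $u(x)u(y)\geq0$ for a.e.\ $(x,y)\in(B\cap\Sigma)\times\Sigma$. Replacing $u$ by $-u$ if necessary, we may assume that $u>0$ on a subset of $B\cap\Sigma$ of positive measure. It follows that $u\geq0$ a.e.\ in $\Sigma$, and everywhere in $B\cap\Sigma$ by continuity.

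If $u(x_0)=0$ at some $x_0\in B\cap\Sigma$, then Lemma~\ref{lem:regularity} and the oddness of $u$ yield
\[
0=-(-\Delta)^su(x_0)=\lim_{\varepsilon\to0^+}\int_{|x_0-y|>\varepsilon}u(y)K(x_0-y)\,dy=\int_\Sigma u(y)J(x_0,y)\,dy>0,
\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the linear map
\[
T:E\to\R^N,\qquad Tu:=\int_Bx\,u(x)\,dx.
\]
A change of variables shows that
\begin{equation}\label{eq:equivariance}
T(u\circ A^{-1})=A\,Tu\qquad\text{for all }A\in O(N).
\end{equation}

We claim that $T$ is injective. Suppose that $Tu=0$, and let $e\in\mathbb S^{N-1}$. The function $w:=u-u\circ\sigma_e\in E$ is odd under $\sigma_e$, and $\int_B(x\cdot e)\,w\,dx=e\cdot Tw=0$ by \eqref{eq:equivariance}. If $w$ were nonzero, then by Proposition~\ref{prop:sign} the integrand would have one strict sign a.e.\ in $B$. Hence $u=u\circ\sigma_e$ for every $e$. Any two distinct points of equal norm are exchanged by some $\sigma_e$, so $u$ is radial in $B$. Theorem~\ref{thm:gap} gives $u=0$, as claimed.

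The range of $T$ is thus a nonzero subspace of $\R^N$. By \eqref{eq:equivariance} it is invariant under $O(N)$, so it is all of $\R^N$, and $T$ is an isomorphism. For $e\in\mathbb S^{N-1}$, put $v_e:=T^{-1}e$. Then $T(v_e\circ\sigma_e)=\sigma_e(e)=-e$, whence $v_e\circ\sigma_e=-v_e$. By Proposition~\ref{prop:sign}, the nodal domains of $v_e$ in $B$ are exactly $B\cap\Sigma_e$ and $B\cap\Sigma_{-e}$. Every nonzero $u\in E$ is a multiple of $v_e$ with $e=Tu/|Tu|$, and the coordinate vectors $e_1,\dots,e_N$ give the basis $v_i:=v_{e_i}$.
\end{proof}

\end{document}
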